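\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}

\begin{document}

\title{\bf A potential function for Markov type\\ and threshold embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding, Lee, and Peres proved that a metric space which threshold-embeds into a $p$-uniformly smooth Banach space has Markov type $p$. We give a short, self-contained proof with the same quantitative bound. The maps at all scales are combined into one map, and the resulting martingale is controlled one step at a time by an explicit potential function. The argument needs no stopping times, maximal inequalities, or good-$\lambda$ inequalities.
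\end{abstract}

\section{Introduction}

This note concerns the following invariant, which K. Ball \cite{Ball92} introduced in order to extend Lipschitz maps.

\begin{definition}
Let $(X,d)$ be a metric space and $p\geq 1$. Write $M_p(X)$ for the infimum of the numbers $M>0$ such that
$$
\E\, d(f(Z_t),f(Z_0))^p \leq M^p\, t\; \E\, d(f(Z_1),f(Z_0))^p
$$
whenever $\{Z_k\}_{k\geq 0}$ is a stationary, reversible Markov chain on a finite set $\Omega$, $f:\Omega\to X$ is a map, and $t\in\mathbb N$. If $M_p(X)<\infty$, then $X$ has {\em Markov type $p$}.
\end{definition}

\medskip\noindent
{\bf Threshold embeddings.}
A {\em $K$-threshold-embedding} of $X$ into a Banach space $Y$ is a family of $1$-Lipschitz maps $\{\f_\tau:X\to Y\}_{\tau>0}$ such that, for all $x,y\in X$ and $\tau>0$,
\begin{equation}\label{eq:threshold}
d(x,y)\geq\tau \implies \|\f_\tau(x)-\f_\tau(y)\|\geq \tau/K\,.
\end{equation}
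This is the notion used in \cite{DLP13}, after each (non-constant) map is divided by its Lipschitz constant.

\medskip\noindent
{\bf Uniformly smooth Banach spaces.}
Let $1<p\leq 2$. A Banach space $Y\neq\{0\}$ is {\em $p$-uniformly smooth} if, for some $S>0$,
\begin{equation}\label{eq:smooth}
\|u+v\|+\|u-v\|\leq 2+2S^p\|v\|^p \qquad\text{for all } u,v\in Y \text{ with } \|u\|=1\,.
\end{equation}
In other words, its modulus of smoothness satisfies $\rho_Y(\e)\leq S^p\e^p$ for all $\e>0$. The least such $S$ is denoted $S_p(Y)$. Our purpose is to give a simpler proof of the main theorem of \cite{DLP13}.

\begin{theorem}[Ding, Lee, and Peres]\label{thm:main}
Let $1<p\leq 2$. If a metric space $X$ has a $K$-threshold-embedding into a $p$-uniformly smooth Banach space $Y$, then $X$ has Markov type $p$, and
$$M_p(X)\leq 10^4\,K\,S_p(Y)\,.$$
\end{theorem}

A Hilbert space $H$ has $S_2(H)\leq 1$, so a $K$-threshold-embedding into $H$ gives $M_2(X)\leq O(K)$. As shown in \cite{DLP13}, this case implies that planar graph metrics, doubling metrics, and spaces of finite Assouad--Nagata dimension have Markov type 2.

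\medskip\noindent
{\bf Earlier work.}
Naor, Peres, Schramm, and Sheffield \cite{NPSS06} proved the case $X=Y$. They split the displacement of the chain into a forward and a backward martingale, following the continuous-time decomposition of Lyons and Zheng \cite{LZ88} (see also \cite{LZ94}), and applied Pisier's martingale inequality \cite{Pisier75}. For threshold embeddings into Hilbert space they obtained a weak form of Markov type 2. The obstacle to the full inequality is that the bounds at the separate scales are not summable. When the steps of the chain are uniformly bounded, Azuma's inequality gives summable bounds \cite[\S 2]{GLP17}, but these involve the largest step rather than a moment of the steps.

Ding, Lee, and Peres overcame the obstacle with an integrated tail estimate for a whole family of martingales \cite[Lem.~2.3]{DLP13}. They describe two routes to it. One passes through dimension reduction for martingales, in the spirit of \cite{KS91}. The other, due to Os\k{e}kowski, is the simplest earlier proof that we know. It uses three stopping times, the conditional square function, and the inequalities of Doob and Pisier to prove a good-$\lambda$ inequality as in \cite{Burk73}. That inequality is then maximized over the family and integrated, and one term is absorbed into the other side. We replace all of this by the one-step inequality in Lemma~\ref{lem:potential}.

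\subsection{Outline of the proof}

The proof in \cite{NPSS06} works because a mean-zero step $\xi$ raises the expectation of $\|x\|^p$ by at most a constant times $\E\|\xi\|^p$. We run the same proof in $\ell_\infty(\Z;Y)$, with one coordinate for each scale $8^j$. The norm of this space is not smooth, so we need a substitute for $\|x\|^p$.

A first attempt is to truncate $\|x_j\|$ between the levels $8^j$ and $2\cdot 8^j$, and to sum the $p$th powers over $j$. This fails because many coordinates may lie near their truncation windows at once, and then one small step is charged to all of them. The remedy is to replace $\|x_j\|$ by a weighted sum $|x|_j$ of the coordinates from $j$ upward. This quantity at most doubles from one scale to the next, while the levels grow by a factor of $8$. Hence {\em at most one scale is near its window}, and smoothness is needed only at that scale.

The devices involved are familiar from other settings. Truncation between geometric levels is Maz'ya's method for passing from weak to strong Sobolev inequalities \cite{Mazya85,BCLS95}. Geometric weights across scales appear in Assouad's embedding \cite{Ass83} and in Tao's frequency envelopes \cite{Tao01}. Deriving a martingale inequality from a special function is Burkholder's method; see \cite{Ose12}. Lemmas~\ref{lem:step} and~\ref{lem:decomp} are versions of known facts, which we prove for completeness. The new ingredient is the potential of Lemma~\ref{lem:potential}.

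\section{One-step inequalities for martingales}

Fix $p\in(1,2]$ and a $p$-uniformly smooth space $Y$, and put $S=S_p(Y)$. Taking $v=2u$ in \eqref{eq:smooth} gives $2S\geq 1$, so $4S^p\geq 1$. All random variables below take finitely many values.

We start with the one-step form of Pisier's inequality; compare \cite{Pisier75} and \cite[Lem.~4.1]{NPSS06}.

\begin{lemma}\label{lem:step}
If $u\in Y$ and $\eta$ is a $Y$-valued random variable with $\E\eta=0$, then
$$\E\|u+\eta\|^p\leq\|u\|^p+8S^p\,\E\|\eta\|^p\,.$$
\end{lemma}

\begin{proof}
The case $u=0$ is clear, so by homogeneity we may take $\|u\|=1$. Jensen's inequality gives $\E\|u-\eta\|\geq 1$, and so \eqref{eq:smooth} gives $\E\|u+\eta\|-1\leq 2S^p\,\E\|\eta\|^p$. Integrating the bound $|s^{p-1}-1|\leq|s-1|^{p-1}$ shows that $b^p\leq 1+p(b-1)+|b-1|^p$ for $b\geq 0$. Take $b=\|u+\eta\|$, for which $|b-1|\leq\|\eta\|$, to get
$$\E\|u+\eta\|^p\leq 1+(2pS^p+1)\,\E\|\eta\|^p\leq 1+8S^p\,\E\|\eta\|^p\,.\qedhere$$
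\end{proof}

Let $\mathcal Y=\ell_\infty(\Z;Y)$ be the space of bounded sequences $x=(x_i)_{i\in\Z}$ in $Y$, with $\|x\|_\infty=\sup_i\|x_i\|$. For $j\in\Z$, define the seminorm
$$|x|_j=\Big(\sum_{i\geq j}2^{j-i}\|x_i\|^p\Big)^{1/p}\,.$$
Directly from the definition,
\begin{equation}\label{eq:norms}
\|x_j\|\leq|x|_j\leq 2\|x\|_\infty\qquad\text{and}\qquad |x|_{j+1}\leq 2|x|_j\,.
\end{equation}
Writing $a_+=\max(a,0)$, we define the potential by
$$\Theta(x)=\sum_{j\in\Z}\theta_j(x)\,,\qquad \theta_j(x)=\Big(\min\big\{(|x|_j-8^j)_+\,,\ 8^j\big\}\Big)^p\,.$$
Thus $\theta_j(x)$ vanishes when $|x|_j\leq 8^j$, and takes its largest value $8^{jp}$ when $|x|_j\geq 2\cdot 8^j$.

\begin{lemma}\label{lem:potential}
For every $x\in\mathcal Y$, the following hold.
\begin{enumerate}
\item[(i)] If $\|x_j\|\geq 2\cdot 8^j$, then $\theta_j(x)=8^{jp}$.
\item[(ii)] $\Theta(x)\leq 8\|x\|_\infty^p$.
\item[(iii)] If $\xi$ is a $\mathcal Y$-valued random variable with $\E\xi=0$, then
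$$\E\,\Theta(x+\xi)\leq\Theta(x)+144\,S^p\,\E\|\xi\|_\infty^p\,.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows from $|x|_j\geq\|x_j\|$. For the other two, note that for $a\geq 0$,
\begin{equation}\label{eq:geom}
\sum_{j\,:\,8^j<a}8^{jp}\leq 2a^p\,.
\end{equation}
Since $\theta_j(x)>0$ forces $8^j<|x|_j\leq 2\|x\|_\infty$, this gives (ii).

To prove (iii), sort the scales by the ratio $r_j=|x|_j/8^j$.

\smallskip\noindent
{\em Scales with $r_j\geq 2$.} Here $\theta_j(x)$ is already maximal, so $\theta_j(x+\xi)\leq\theta_j(x)$.

\smallskip\noindent
{\em Scales with $r_j\leq 1/2$.} Here $\theta_j(x+\xi)>0$ forces $|\xi|_j>8^j/2$, and hence $8^j<4\|\xi\|_\infty$. By \eqref{eq:geom}, these scales together contribute at most $32\|\xi\|_\infty^p$ to $\Theta(x+\xi)$.

\smallskip\noindent
{\em Scales with $1/2<r_j<2$.} There is at most one such scale, because $r_{i+1}\leq r_i/4$ for all $i$ by \eqref{eq:norms}. If it exists, put $w=(1-1/r_j)_+\,x$, so that $|w|_j^p=\theta_j(x)$ and $|x-w|_j\leq 8^j$. The triangle inequality gives $\theta_j(x+\xi)\leq|w+\xi|_j^p$. Applying Lemma~\ref{lem:step} in each coordinate,
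$$\E\,\theta_j(x+\xi)\leq|w|_j^p+8S^p\,\E|\xi|_j^p\leq\theta_j(x)+16S^p\,\E\|\xi\|_\infty^p\,.$$

\smallskip
Adding the three cases proves (iii), since $32+16S^p\leq 144S^p$.
\end{proof}

\section{From threshold embeddings to Markov type}

\subsection{The forward and backward martingales}

The next lemma is the decomposition of \cite{LZ88,NPSS06}. We leave the first step uncentered, which makes the identity exact for both even and odd times.

\begin{lemma}\label{lem:decomp}
Let $\{Z_k\}$ be a stationary, reversible Markov chain on a finite set $\Omega$, let $G:\Omega\to\mathcal Y$, and let $t\in\mathbb N$. There are $\mathcal Y$-valued random variables $V$ and $V'$ with the same law such that
$$V-V'=2\big(G(Z_t)-G(Z_0)\big)\qquad\text{and}\qquad \E\,\Theta(V)\leq 144\,(2S)^p\,t\;\E\|G(Z_1)-G(Z_0)\|_\infty^p\,.$$
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix, and let $D(a)=\sum_{b\in\Omega}P(a,b)\,(G(b)-G(a))$ be the drift at $a\in\Omega$. For $1\leq k\leq t$, define
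$$V_k=G(Z_k)-G(Z_0)-\sum_{s=1}^{k-1}D(Z_s)\,,\qquad V'=G(Z_0)-G(Z_t)-\sum_{s=1}^{t-1}D(Z_s)\,,$$
and take $V=V_t$. The drift terms cancel in $V-V'$, which gives the identity. Reversing the path $(Z_0,\ldots,Z_t)$ preserves its law and turns $V$ into $V'$, so $V$ and $V'$ have the same law.

Write $\delta^p=\E\|G(Z_1)-G(Z_0)\|_\infty^p$. For $1\leq k<t$, the increment
$$\xi_k=V_{k+1}-V_k=G(Z_{k+1})-G(Z_k)-D(Z_k)$$
has mean zero given $Z_0,\ldots,Z_k$. Stationarity and Jensen's inequality give $\E\|D(Z_k)\|_\infty^p\leq\delta^p$, and so $\E\|\xi_k\|_\infty^p\leq(2\delta)^p$. Applying Lemma~\ref{lem:potential}(iii) conditionally on $Z_0,\ldots,Z_k$ yields
$$\E\,\Theta(V_{k+1})\leq\E\,\Theta(V_k)+144\,(2S)^p\delta^p\,.$$
Also $\E\,\Theta(V_1)\leq 8\delta^p\leq 144\,(2S)^p\delta^p$ by Lemma~\ref{lem:potential}(ii). Summing over $k$ finishes the proof.
\end{proof}

\subsection{Combining the scales}

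\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\{\f_\tau\}$ be a $K$-threshold-embedding of $X$ into $Y$. Fix a stationary, reversible chain $\{Z_k\}$ on a finite set $\Omega$, a map $f:\Omega\to X$, a time $t\in\mathbb N$, and a point $o\in X$. Put $\tau_j=2K\cdot 8^j$, and define
$$G(a)=\big(\f_{\tau_j}(f(a))-\f_{\tau_j}(o)\big)_{j\in\Z}\,,\qquad a\in\Omega\,.$$
Each $\f_\tau$ is $1$-Lipschitz, so $G(a)\in\mathcal Y$ and $\|G(a)-G(b)\|_\infty\leq d(f(a),f(b))$. Let $V$ and $V'$ be given by Lemma~\ref{lem:decomp}.

Set $R=d(f(Z_t),f(Z_0))$. If $R>0$, choose $j$ with $\tau_j\leq R<8\tau_j$. By \eqref{eq:threshold}, the $j$th coordinate of $V-V'=2(G(Z_t)-G(Z_0))$ has norm at least $4\cdot 8^j$. Hence the $j$th coordinate of $V$ or of $V'$ has norm at least $2\cdot 8^j$, and Lemma~\ref{lem:potential}(i) gives
$$\Theta(V)+\Theta(V')\geq 8^{jp}\geq\Big(\frac{R}{16K}\Big)^p\,.$$
The inequality between the outer terms also holds when $R=0$. Taking expectations,
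$$\E R^p\leq 2\,(16K)^p\,\E\,\Theta(V)\leq 288\,(32KS)^p\,t\;\E\,d(f(Z_1),f(Z_0))^p\,.$$
Therefore $M_p(X)\leq 288\cdot 32\,KS\leq 10^4KS$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:potential} also recovers the tail estimate of \cite[Lem.~2.3]{DLP13} on finite probability spaces. Let $\{M^\gamma_k\}$, $\gamma\in I$, be $Y$-valued martingales for a common filtration, with $M^\gamma_0=0$ and $\|M^\gamma_k-M^\gamma_{k-1}\|\leq\alpha_k$. For each $j$, choose $\gamma_j$ to maximize $\pr(\|M_n^\gamma\|\geq 2\cdot 8^j)$. Parts (i) and (iii), applied along the $\mathcal Y$-valued martingale $(M_k^{\gamma_j})_{j\in\Z}$, give
$$\sum_{j\in\Z}8^{jp}\,\sup_{\gamma\in I}\pr\big(\|M^\gamma_n\|\geq 2\cdot 8^j\big)\leq 144\,S^p\sum_{k=1}^n\E\,\alpha_k^p\,.$$
Up to a universal factor, the left side is $\int_0^\infty y^{p-1}\sup_{\gamma}\pr(\|M^\gamma_n\|\geq y)\,dy$.
\end{remark}

\end{document}
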